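# Exact oracle inequalities for specification probabilities and regressograms, without sample splitting

Claude

*Autonomous unpublished manuscript*

**Abstract.** We aggregate N regressograms with at most D cells, all fitted on the same n observations, using leave-one-out predictions. For every distribution with bounded response, the loss of the aggregate exceeds the smallest realized loss among them by at most $C\frac tn\log(e+\frac{D\wedge n}{t})$ with probability $1-\delta$, where $t=\log(eN/\delta)$. The corresponding bound in expectation is minimax optimal, so the classical aggregation rate $(\log N)/n$ is unattainable for this problem. For discrete random fields, this strengthens the main theorem of Lerasle and Takahashi in its leading constant, its oracle and its remainder.

## 1. Introduction

Let $P$ be a probability measure on $A^S$, with $A$ finite and $S$ countable. Fix a site $i$. We observe $n\ge2$ independent configurations at $i$ and on a set $O$ of $M$ other sites. For $V\subset O$, let $P_{i|V}$ be the conditional law of the letter at $i$ given the letters in $V$. Let $\hat P_{i|V}$ be its empirical version, taken uniform on unobserved patterns. We estimate the specification $P_{i|S}$ in the norm
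$$\|g\|_P^2=|A|^{-1}\sum_{a\in A}E\,g(a,X_{S\setminus\{i\}})^2 .$$

### Previous results

Lerasle and Takahashi [1, Theorem 3.2] select $\hat V$ among the $N$ sets of size at most $s$. With a penalty $\mathrm{pen}(V)\ge12|A|^{|V|-1}/n$, they obtain, with probability $1-\delta$,
$$\|\hat P_{i|\hat V}-P_{i|S}\|_P^2\le\Big(1+\frac8{\log(1/\delta)}\Big)\min_{|V|\le s}\big\{\|P_{i|V}-P_{i|S}\|_P^2+\mathrm{pen}(V)\big\}+C_{|A|}\frac{\log^2(N^2/\delta)}n. \tag{1}$$
The right side uses a worst-case variance bound. The actual oracle loss $\min_V\|\hat P_{i|V}-P_{i|S}\|_P^2$ can be much smaller. The strongest comparisons with actual oracles that I know are of three kinds.

* **Regular partitions.** Arlot [2], Arlot and Massart [3] and Saumard [4] obtain leading constant $1+o(1)$ for regressograms. They assume polynomially many models and impose conditions on the cell probabilities, the noise and the bias. Theorem 5.2 of [1] needs a lower bound on cell probabilities and a penalty close to an unobservable quantity.
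* **Sample splitting.** A fixed dictionary can be aggregated with leading constant one at the optimal rate $(\log N)/n$; see Tsybakov [5], Lecué and Rigollet [6], and Høgsgaard, Rebeschini and Wegel [7]. Holding out $\varepsilon n$ observations gives remainder $C\log(N/\delta)/(\varepsilon n)$, but the oracle is then trained on only $(1-\varepsilon)n$ observations.
* **Fixed Gaussian design.** Leung and Barron [8] and Bellec [9] aggregate projection and affine estimators without splitting, with leading constant one and remainder of order $(\log N)/n$.

### What is new

We obtain leading constant exactly one against the realized full-sample oracle, in random design. No condition is placed on the partitions, their number, the cell probabilities, the noise level or the bias. We determine the optimal remainder, which is larger than in the last two settings by a logarithm. We also prove an oracle inequality for ordinary leave-one-out selection in the same generality.

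The extra logarithm comes from cells that are unexpectedly empty. Mourtada [10] found a related effect in the deviations of distribution estimators under relative entropy.

## 2. Results

Throughout, $c,C$ are positive absolute constants, and
$$\Phi(t,D)=t\log(e+D/t).$$
This function is increasing in both arguments and homogeneous of degree one.

Let $Z_j=(X_j,Y_j)$, $j\le n$, be i.i.d. with law $P$. The response lies in a compact convex set $\mathcal Y$ of diameter at most 1, in a Euclidean space of any dimension. Put $f(x)=E[Y|X=x]$ and $\|g\|^2=E|g(X)|^2$, and fix $y_0\in\mathcal Y$.

For a finite measurable partition $m$, the *regressogram* $\hat f_m$ equals the average response on each nonempty cell and $y_0$ on each empty cell. Let $\hat f_m^{-j}$ be computed without $Z_j$. Define
$$R_m=\|\hat f_m-f\|^2,\qquad \mathrm{CV}_m=\frac1n\sum_j|Y_j-\hat f_m^{-j}(X_j)|^2,\qquad d_m=\sum_{I\in m}\min\{1,nP(X\in I)\}.$$
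Thus $d_m$ is at most $n$ and at most the number of cells.

Given $N$ partitions and penalties $p_m$, let $\tilde f=\sum_m\hat\theta_m\hat f_m$, where $\hat\theta$ minimizes over the simplex
$$\frac1{2n}\sum_j\Big|Y_j-\sum_m\theta_m\hat f_m^{-j}(X_j)\Big|^2+\frac12\sum_m\theta_m\mathrm{CV}_m+\sum_m\theta_mp_m. \tag{2}$$
This is the Q-aggregation criterion (see [6]), applied to leave-one-out predictions as in stacking [11].

**Theorem 1.**

(a) Take $p_m=0$ and let $\hat m$ minimize $\mathrm{CV}_m$. For $\delta\in(0,1)$ put $r=\Phi(\log(eN/\delta),\max_md_m)/n$. With probability at least $1-\delta$,
$$\|\tilde f-f\|^2\le\min_mR_m+Cr,\qquad \sqrt{R_{\hat m}}\le\min_m\sqrt{R_m}+C\sqrt r .$$
Moreover, $E[\|\tilde f-f\|^2-\min_mR_m]\le C\,\Phi(\log(eN),\max_md_m)/n$.

(b) Let $t_m\ge1$ and $D_m\ge d_m$ be such that the pairs $(t_m,D_m)$ are totally ordered coordinatewise. Put $r_m=\Phi(t_m,D_m)/n$. There is an absolute constant $\kappa$ such that, with probability at least $1-(\sum_me^{-t_m})^2$,
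$$\|\tilde f-f\|^2\le\min_m\{R_m+p_m+\kappa r_m\}+\max_m\{\kappa r_m-p_m\}.$$

The procedures in (a) have no tuning parameter and do not depend on $\delta$.

**Theorem 2.** Let $N\ge2$, $D\wedge n\ge256\log_2N$, $\mathcal Y=[0,1]$ and $y_0=1/2$. There is a family of at most $N$ partitions, each with at most $D$ cells, such that every estimator $\hat g$ satisfies
$$\sup_PE\big[\|\hat g-f\|^2-\min_mR_m\big]\ge c\,\Phi(\log N,D\wedge n)/n .$$

**Theorem 3 (random fields).** Write $\mathcal L(g)=\|g-P_{i|S}\|_P^2$. No assumption is made on $P$.

(a) Let $N$ count the sets $V\subset O$ with $|V|\le s$, and put $r=\Phi(\log(eN/\delta),|A|^s\wedge n)/(|A|n)$. With probability at least $1-\delta$, the unpenalized aggregate $\tilde P$ and the leave-one-out choice $\hat V$ satisfy
$$\mathcal L(\tilde P)\le\min_{|V|\le s}\mathcal L(\hat P_{i|V})+Cr,\qquad \mathcal L(\hat P_{i|\hat V})^{1/2}\le\min_{|V|\le s}\mathcal L(\hat P_{i|V})^{1/2}+C\sqrt r.$$

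(b) Put $t_V=\log(e/\delta)+2|V|\log(eM/|V|)$, the second term being zero for $V=\emptyset$. A penalized aggregate over all $V\subset O$ satisfies, with probability at least $1-\delta$, both
$$\mathcal L(\tilde P)\le\min_V\Big\{\mathcal L(\hat P_{i|V})+C\frac{\Phi(t_V,|A|^{|V|}\wedge n)}{|A|n}\Big\}$$
and
$$\mathcal L(\tilde P)\le\min_V\Big\{\mathcal L(P_{i|V})+\frac{8|A|^{|V|-1}}n+\frac{Ct_V}{|A|n}\Big\}. \tag{3}$$

(c) Let $2\le s\le M/2$ and $\tau=s\log(eM/s)$. If $n\ge256\tau$ and $|A|^s\ge(16\tau)^4$, then, up to absolute constants,
$$\inf_{\hat g}\sup_PE\Big[\mathcal L(\hat g)-\min_{|V|\le s}\mathcal L(\hat P_{i|V})\Big]\asymp\frac{\tau}{|A|n}\log\Big(e+\frac{|A|^s\wedge n}\tau\Big).$$

Inequality (3) is directly comparable with (1). It has leading constant one, a logarithm in place of its square, and no parameter $s$. A bound of this form with larger constants can also be obtained by sample splitting. The main contributions are the comparisons with $\mathcal L(\hat P_{i|V})$ and their optimality.

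For example, fix $|A|$ and $\alpha>0$, and let $M\asymp n^\alpha$ and $s\asymp\log n$. The optimal remainder against the actual oracle is then $(\log n)^3/n$, whereas (1) gives $(\log n)^4/n$ against the weaker benchmark. Our lower bounds are in expectation and do not address the regime $\log(1/\delta)\gg\log N$.

The upper bounds rest on the following result. For two partitions define
$$W=n\|\hat f_m-\hat f_{m'}\|^2,\qquad \hat W=\sum_j|\hat f_m^{-j}(X_j)-\hat f_{m'}^{-j}(X_j)|^2,$$
$$\Delta=n[(\mathrm{CV}_m-\mathrm{CV}_{m'})-(R_m-R_{m'})].$$

**Theorem 4.** Let $t\ge1$ and $\phi=\Phi(t,d_m+d_{m'})$. With probability at least $1-e^{-t}$,
$$|\sqrt{\hat W}-\sqrt W|\le C\sqrt\phi,\qquad|\Delta|\le C(\sqrt{\phi W}+\phi).$$

The error $\Delta$ is thus controlled by the distance between the two estimators, however large their individual losses are.

## 3. Preliminaries

Fix $m,m'$ and $t\ge1$. Call the cells $I$ of $m$ *rows* and the cells $J$ of $m'$ *columns*. Null cells and null intersections are discarded. For a set $B$ put
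$$a_B=nP(X\in B),\qquad\rho_B=1\wedge a_B,\qquad\mu_B=E[Y|X\in B],$$
and write $a_{IJ}=a_{I\cap J}$. Set
$$d=d_m+d_{m'},\qquad L=C_0\log(e+d/t),\qquad u=tL.$$
We choose the absolute constant $C_0\ge4$ so large that $de^{-cL}\le t$ and $1/L\le c$ for each of the finitely many small constants $c$ below. None of them depends on $C_0$. Note that at most $d$ cells have $a_B>1$.

View a sample as a point configuration $\eta$. Let $\eta_B$ be its restriction to $\{x\in B\}$, with count $n_B$ and average response $\bar Y_B$ (equal to $y_0$ if $n_B=0$). We use three laws for $\eta$: the laws $\mathbb P_n$ and $\mathbb P_{n-1}$ of i.i.d. samples of these sizes, and the law $\Pi$ of the Poisson process with intensity $\lambda=nP$. Under each, $En_B\ge a_B/2$, so Chernoff's bound gives
$$\Pr(n_B\le a_B/4)\le e^{-a_B/16}. \tag{4}$$

A cell is *starved* if $a_B>L(n_B+1)$. This forces $a_B>L$ and $n_B\le a_B/4$. A cell is *large* if its probability exceeds $1/4$, and *small* otherwise. There are at most six large cells.

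For a function $g(z;\eta)$, $z=(x,y)$, define
$$\mathsf S(g)=\sum_{z\in\eta}g(z;\eta-z)-\int g(z;\eta)\,\lambda(dz).$$
Then $\Delta=\mathsf S(g)$ for $g=|y-\hat f_m(x)|^2-|y-\hat f_{m'}(x)|^2$, and $W=\sum_{I,J}a_{IJ}|\bar Y_I-\bar Y_J|^2$. These formulas define $\Delta$ and $W$ for every configuration. Put $w=E_\Pi W$.

### 3.1 One cell

Let $\nu_B=E_\Pi\bar Y_B=\mu_B+e^{-a_B}(y_0-\mu_B)$, and set
$$T_B=a_B|\bar Y_B-\mu_B|^2,\qquad F_B=\mathsf S\big(1_B(x)(|y-\bar Y_B|^2-|y-\nu_B|^2)\big).$$
Call a variable $U$ attached to $B$ *tame* if $E[U^2e^{c|U|}]\le C\rho_B$. A sum of two tame variables is tame, because
$$(U+U')^2e^{c|U+U'|/2}\le4U^2e^{c|U|}+4U'^2e^{c|U'|}. \tag{5}$$

**Lemma 5.** $T_B$ and $F_B$ are tame under each of the three laws.

*Proof.* Given $n_B=k\ge1$, the centered responses $\xi_1,\dots,\xi_k$ in $B$ are i.i.d. with norm at most 1. Put $G=|\sum\xi_l|^2/k$, and $G=0$ if $k=0$. Since $E|\sum\xi_l|\le\sqrt k$, the bounded differences inequality gives $E[e^{cG}|n_B]\le C$.

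We have $T_B\le4G+a_B1\{n_B\le a_B/4\}$. With (4), this shows that $T_B$ is tame when $a_B\ge1$. When $a_B<1$, use $T_B\le a_B$.

Next, write
$$F_B=H-T_B+\mathsf S\big(1_B(|y-\mu_B|^2-|y-\nu_B|^2)\big),$$
where $H$ is the sum of the squared leave-one-out residuals in $B$, minus $\sum|\xi_l|^2$. For $k\ge2$,
$$H=\frac{2k-1}{(k-1)^2}\sum_l|\xi_l|^2-\frac{k^2}{(k-1)^2}G.$$
In all cases $|H|\le(6+4G)1\{n_B\ge1\}$. Since $\Pr(n_B\ge1)\le\rho_B$, $H$ is tame.

The last term of $F_B$ is at most $2e^{-a_B}(n_B+a_B)$ in absolute value. It is tame because
$$E\exp(e^{-a_B}n_B)\le\exp(2a_Be^{-a_B})\le1+C\rho_B$$
and $v^2e^{v/2}\le C(e^v-1)$ for $v\ge0$. ∎

### 3.2 From the Poisson process to the sample

Call $Q$ *admissible* if $Q=\mathbb P_{n'}(\cdot\,|\mathcal E)$, where $n'\in\{n-1,n\}$ and $\mathbb P_{n'}(\mathcal E)\ge e^{-t}$. Conditioning on $\{U>b\}$ shows that
$$E_QU\le b\text{ for all admissible }Q\quad\Longrightarrow\quad\mathbb P_n(U>b)<e^{-t}. \tag{6}$$

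Fix an admissible $Q$. Let $K(B)$ be the relative entropy of the law of $\eta_B$ under $Q$ with respect to its law under $\Pi$. It is finite and increasing in $B$. Because $\Pi$ is independent over disjoint sets, it is also supermodular:
$$K(B)+K(B')\le K(B\cup B')+K(B\cap B').$$
Indeed, the difference between the two sides is a conditional mutual information.

We use Shearer's inequality in the form of [12]: if finitely many sets $B_j\subset B$ cover each point at most twice, then $\sum_jK(B_j)\le2K(B)$. To see this, order the atoms they generate in $B$ and expand $K(B)$ into its nonnegative successive increments. By supermodularity, $K(B_j)$ is at most the sum of the increments of its own atoms.

For a cell $B$, put $B^\circ=B$ if $B$ is small and $B^\circ=\emptyset$ otherwise.

**Lemma 6.**

(a) If the sets $B_j$ are disjoint and each has probability at most $1/4$, then $\sum_jK(B_j)\le Ct$.

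(b) $\sum_I\max_J[K(I^\circ\cup J^\circ)-K(J^\circ)]\le Ct$.

*Proof.* Let $B$ have probability $p\le1/2$. The density of $\eta_B$ under $\mathbb P_{n'}$ with respect to $\Pi$ is
$$\frac{\Pr(\mathrm{Poi}(n(1-p))=n'-n_B)}{\Pr(\mathrm{Poi}(n)=n')}\le C,$$
by Stirling's formula. Under $Q$ the density is at most $Ce^t$, so $K(B)\le Ct$.

Disjoint sets of probability at most $1/4$ can be merged greedily into at most eight groups of probability at most $1/4$. Superadditivity within each group proves (a).

For (b), choose a maximizer $J(I)$ for each row. Large rows contribute zero, and rows with $J(I)$ large are covered by (a). Group the small rows as above, and likewise the small columns. Fix one row group and one column group. Their union $B$ has probability at most $1/2$.

For $J$ in the column group, let $B_J$ be the union of $J$ and those rows of the row group that have $J(I)=J$. By supermodularity, these rows contribute at most $K(B_J)$ in total. Each point lies in at most two of the sets $B_J$, so $\sum_JK(B_J)\le2K(B)\le Ct$. Sum over the at most 64 pairs of groups. ∎

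Recall the entropy inequality $E_QU\le\mathrm{KL}(Q\|Q')+\log E_{Q'}e^U$. For sets as in Lemma 6(a) and functions $U_j$ of $\eta_{B_j}$, it gives
$$E_Q\sum_jU_j\le Ct+\sum_j\log E_\Pi e^{U_j}. \tag{7}$$
With $Q'=\mathbb P_{n'}$ and Lemma 5, it gives
$$E_Q\sum_{B\text{ large}}(T_B+|F_B|)\le Ct. \tag{8}$$
Both inequalities also hold for $Q=\Pi$.

## 4. Proof of Theorem 4

### 4.1 The true distance

**Lemma 7.** For every admissible $Q$, $|\sqrt{E_QW}-\sqrt w|\le C\sqrt u$.

*Proof.* We begin with an elementary bound. If the range of a vector-valued function $U$ has diameter at most $\beta$, then for probability densities $p,q$,
$$\big|\|U\|_{L^2(p)}-\|U\|_{L^2(q)}\big|\le2\beta\sqrt{\mathrm{KL}(p\|q)}. \tag{9}$$
Indeed, $0\le|U|^2-\inf|U|^2\le2\beta|U|$, so
$$\Big|\int|U|^2(p-q)\Big|\le2\beta\int|U||p-q|\le2\beta\big(\|U\|_{L^2(p)}+\|U\|_{L^2(q)}\big)\|\sqrt p-\sqrt q\|_2,$$
and $\|\sqrt p-\sqrt q\|_2^2\le\mathrm{KL}(p\|q)$. By Minkowski's inequality and the chain rule, (9) also holds if the two laws share the marginal of some coordinates and the diameter bound holds whenever those coordinates are fixed.

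*Truncation.* Put $\tilde Y_B=\bar Y_B$ if $B$ is small and $T_B\le L$, and $\tilde Y_B=\mu_B$ otherwise. Then $\tilde Y_B$ depends only on $\eta_{B^\circ}$, and $|\tilde Y_B-\mu_B|\le\sqrt{L/a_B}$. Let $\tilde W=\sum a_{IJ}|\tilde Y_I-\tilde Y_J|^2$. The triangle inequality gives
$$|\sqrt W-\sqrt{\tilde W}|^2\le2\sum_{B\text{ large}}T_B+2\sum_{B\text{ small}}T_B1\{T_B>L\}.$$
By tameness, $\log E_\Pi\exp(cT_B1\{T_B>L\})\le C\rho_Be^{-cL}$. Apply (8), and apply (7) to rows and to columns. The right side then has expectation at most $Ct$ under both $Q$ and $\Pi$. It therefore suffices to compare $\sqrt{E_Q\tilde W}$ with $\sqrt{E_\Pi\tilde W}$.

*Three replacements.* Fix $I,J$ and let $U=\tilde Y_I-\tilde Y_J$. Starting from $Q$, replace the configuration by an independent Poisson configuration on three regions in turn.

| Region | Bound on the diameter of $U$ when only this region varies | Relative entropy of the step |
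|---|---|---|
| $I^\circ\setminus J^\circ$ | $2\sqrt{L/a_I}$ | $K(I^\circ\cup J^\circ)-K(J^\circ)$ |
| $J^\circ\setminus I^\circ$ | $2\sqrt{L/a_J}$ | $K(J^\circ)-K(I^\circ\cap J^\circ)$ |
| $I^\circ\cap J^\circ$ | $4\sqrt{L/a_{IJ}}$ | $K(I^\circ\cap J^\circ)$ |

By (9), the quantity $a_{IJ}(\|U\|_{L^2(Q)}-\|U\|_{L^2(\Pi)})^2$ is at most
$$CL\Big(\frac{a_{IJ}}{a_I}[K(I^\circ\cup J^\circ)-K(J^\circ)]+\frac{a_{IJ}}{a_J}K(J^\circ)+K(I^\circ\cap J^\circ)\Big).$$
By Lemma 6, the sum over $I,J$ is at most $CLt$. The triangle inequality in $\ell^2$ finishes the proof. ∎

### 4.2 The leave-one-out distance

**Lemma 8.** With $\mathbb P_n$-probability at least $1-2e^{-t}$, $|\sqrt{\hat W}-\sqrt w|\le C\sqrt u$.

*Proof.* We use the entropy method for self-bounding functions [13, Chapter 6], working under $\mathbb P_n$. Write $\hat W=\sum_l|h_l|^2$, where $h_l=\hat f_m^{-l}(X_l)-\hat f_{m'}^{-l}(X_l)$ has norm at most 1. Let $\hat W^{(j)}$ result from replacing $Z_j$ by an independent copy $Z_j'$.

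If $l\ne j$ and $X_l$ lies in the cell $B$, its leave-one-out prediction in that cell changes by at most $\frac2{n_B}(1_B(X_j)+1_B(X_j'))$. Hence $|\hat W-\hat W^{(j)}|\le17$. Using $|v|^2-|v'|^2\le2|v||v-v'|$, we also get
$$\hat W-\hat W^{(j)}\le|h_j|^2+4\sum_B\alpha_B\big(1_B(X_j)+1_B(X_j')\big).$$
Here $B$ runs over rows and columns, and $\alpha_B\le1$ is the average of $|h_l|$ over the observations in $B$ (zero if there are none).

We have $\sum_Bn_B\alpha_B^2\le2\hat W$, and $a_B\le2Ln_B$ for every nonempty cell that is not starved. Therefore
$$\Sigma:=\sum_jE'(\hat W-\hat W^{(j)})_+^2\le C\Big(\hat W+\sum_B(n_B+a_B)\alpha_B^2\Big)\le C(L\hat W+\Gamma),$$
where $E'$ integrates the copies and $\Gamma=\sum_{B\text{ starved}}a_B$.

If every row in a collection is starved, then the event in (4) holds for their union. Summing over collections gives
$$E\exp\Big(\frac1{32}\sum_{I\text{ starved}}a_I\Big)\le\prod_{I:\,a_I>L}(1+e^{-a_I/32})\le e^t.$$
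The same holds for columns, so $Ee^{\Gamma/64}\le e^t$.

Let $\psi(\gamma)=\log Ee^{\gamma\hat W}$, and let $E_\gamma$ denote expectation under the law tilted by $e^{\gamma\hat W}$. Tensorization of entropy and symmetry give, for $|\gamma|\le1$,
$$\mathrm{Ent}(e^{\gamma\hat W})\le\sum_jE\big[\gamma(\hat W-\hat W^{(j)})_+(e^{\gamma\hat W}-e^{\gamma\hat W^{(j)}})\big]\le e^{17}\gamma^2E[e^{\gamma\hat W}\Sigma].$$
Thus $\gamma\psi'-\psi\le C\gamma^2(L\psi'+E_\gamma\Gamma)$. The entropy inequality gives $E_\gamma\Gamma\le64(\gamma\psi'-\psi+t)$. For $|\gamma|\le c$ we can absorb the entropy term, obtaining $(\psi/\gamma)'\le C_1(L\psi'+t)$ with $C_1$ absolute.

Integrating from $0$ gives, for either sign of $\gamma$,
$$\psi(\gamma)-\gamma E\hat W\le C_1\gamma\big(L\psi(\gamma)+t\gamma\big).$$
Hence $\psi(\gamma)-\gamma E\hat W\le C\gamma^2(LE\hat W+t)$ for $|\gamma|\le c/L$. By Chernoff's bound, with probability at least $1-2e^{-t}$,
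$$|\hat W-E\hat W|\le C\big(\sqrt{uE\hat W}+u\big),$$
which implies $|\sqrt{\hat W}-\sqrt{E\hat W}|\le C\sqrt u$. Finally, $E\hat W=E_{\mathbb P_{n-1}}W$, and Lemma 7 applies to $Q=\mathbb P_{n-1}$. ∎

### 4.3 The Poisson variance of $\Delta$

Let $\nabla_zG=G(\eta+z)-G(\eta)$, and put
$$\chi_k(G)=\frac1{k!}\int|E_\Pi\nabla_{z_1}\cdots\nabla_{z_k}G|^2\,d\lambda^k,\qquad\chi_0(G)=|E_\Pi G|^2.$$
We use the Fock space and Kabanov–Skorokhod isometries [14]. For finite $\lambda$ and bounded $G$ and $g$, they state that
$$E_\Pi|G|^2=\sum_{k\ge0}\chi_k(G),\qquad E_\Pi\int|\nabla_zG|^2d\lambda=\sum_kk\chi_k(G), \tag{10}$$
$$E_\Pi\mathsf S(g)=0,\qquad E_\Pi\mathsf S(g)^2=E_\Pi\int g^2d\lambda+E_\Pi\iint\nabla_zg(z')\,\nabla_{z'}g(z)\,d\lambda^2. \tag{11}$$

**Lemma 9.** $E_\Pi\Delta^2\le C(Lw+t)$.

*Proof.* We first show that, for $k\ge2$,
$$a_B\,\chi_k(\bar Y_B)\le C\rho_B(k+1)2^{-k}. \tag{12}$$
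Write $a=a_B$ and $\mu=\mu_B$. The iterated difference vanishes unless all the added points lie in $B$. After adding $r\ge1$ such points with responses $y_l$, the expectation of $\bar Y_B$ is
$$\mu+\sum_l(y_l-\mu)\,E_\Pi\frac1{n_B+r}=\mu+\sum_l(y_l-\mu)\int_0^1e^{-av}(1-v)^{r-1}dv.$$
With no added points it is $\nu_B$. Inclusion–exclusion gives
$$E_\Pi\nabla_{z_1}\cdots\nabla_{z_k}\bar Y_B=(-1)^ke^{-a}(y_0-\mu)+(-1)^{k-1}\sum_{l=1}^k(y_l-\mu)\int_0^1e^{-av}v^{k-1}dv.$$
The norm of this vector is at most $2\beta_k$, where $\beta_k=k\int_0^1e^{-av}v^{k-1}dv\in[e^{-a},1]$. So $a\chi_k\le4a^{k+1}\beta_k^2/k!$, which proves (12) for $a\le1$. For $a>1$, the bound $e^{-2av}\le(k+1)!/(2av)^{k+1}$ gives $\beta_k^2\le16(k+1)!/(2a)^{k+1}$, and (12) follows again.

Put $h_{IJ}=\bar Y_I-\bar Y_J$. Splitting the second sum in (10) at $k=L$ and using (12),
$$\sum_{I,J}a_{IJ}E_\Pi\int|\nabla_zh_{IJ}|^2d\lambda\le Lw+Cd\sum_{k>L}k(k+1)2^{-k}\le Lw+Ct. \tag{13}$$

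For $x'\in I\cap J$ we have $g(z')=-\langle h_{IJ},2y'-\bar Y_I-\bar Y_J\rangle$. Hence $|g(z')|\le2|h_{IJ}|$ and
$$|\nabla_zg(z')|\le2|\nabla_zh_{IJ}|+|h_{IJ}|\big(|\nabla_z\bar Y_I|+|\nabla_z\bar Y_J|\big).$$
Also,
$$\int|\nabla_z\bar Y_B|^2d\lambda\le\frac{a_B}{(n_B+1)^2}\le L+a_B1\{B\text{ starved}\}.$$
Combining (11), Cauchy–Schwarz, (13) and (4), and using $|h_{IJ}|\le1$,
$$E_\Pi\Delta^2\le C(Lw+t)+C\sum_{B:\,a_B>L}a_B^2e^{-a_B/16}\le C(Lw+t).\qquad∎$$

### 4.4 Deviations of $\Delta$

**Lemma 10.** With $\mathbb P_n$-probability at least $1-4e^{-t}$, $|\Delta|\le C(\sqrt{uw}+u)$.

*Proof.* Let $g_0(z)=|y-\nu_I|^2-|y-\nu_J|^2$ for $x\in I\cap J$. Then
$$\Delta=\mathsf S(g_0)+\sum_IF_I-\sum_JF_J.$$
The function $g_0$ is deterministic, $|g_0|\le1$, and $\int g_0^2d\lambda\le4w$ by Jensen's inequality. Bernstein's inequality gives $|\mathsf S(g_0)|\le C(\sqrt{tw}+t)$ with probability at least $1-2e^{-t}$.

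Let $F=\sum_{I\text{ small}}F_I-\sum_{J\text{ small}}F_J$. By (6) and (8), it suffices to prove $|E_QF|\le C(\sqrt{uw}+u)$ for admissible $Q$. In the rest of this proof, $E$ means $E_\Pi$. By (11) and Lemmas 5 and 9, each $F_B$ is centered and
$$EF^2\le C(Lw+t). \tag{14}$$

*An orthogonal decomposition.* We use Hoeffding–Hájek projections. For a small row $I$, put
$$\ell_{IJ}=E[F_I|\eta_{I\cap J}],\qquad F_I^*=F_I-\sum_J\ell_{IJ}.$$
For a small column $J$, define $\ell'_{IJ}$ and $F_J^*$ in the same way. For large cells, set these variables to zero. Then
$$F=\sum_{I,J}(\ell_{IJ}-\ell'_{IJ})+\sum_IF_I^*-\sum_JF_J^*. \tag{15}$$
Within each of the three sums, the terms are centered and depend on disjoint sets. For nonzero terms, these sets have probability at most $1/4$. Moreover, $E[F_I^*|\eta_J]=0=E[F_J^*|\eta_I]$ for all $I,J$. So all the terms in (15) are pairwise orthogonal.

*The projections remain tame.* Fix a small row $I$. For a small absolute $\gamma_0$, the variable $G=e^{\gamma_0|F_I|}-1$ satisfies $EG^2\le C\rho_I$. Put $G_J=E[G|\eta_{I\cap J}]$. Jensen's inequality gives $G_J\ge e^{\gamma_0|\ell_{IJ}|}-1$. Separating cases according to whether $e^{\gamma_0|\ell_{IJ}|}\le2(1+EG)$, we get
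$$\ell_{IJ}^2e^{\gamma_0|\ell_{IJ}|}\le C\ell_{IJ}^2+C(G_J-EG)^2.$$
Bessel's inequality, applied to $F_I$ and to $G$, now gives
$$\sum_JE[\ell_{IJ}^2e^{\gamma_0|\ell_{IJ}|}]\le C\rho_I.$$
By independence and $e^v\le1+v+v^2e^{|v|}$, it follows that $E\cosh(\gamma_0\sum_J\ell_{IJ})\le1+C\rho_I$. Since $v^2e^{|v|/2}\le C(\cosh v-1)$, the sum $\sum_J\ell_{IJ}$ is tame, and hence so is $F_I^*$. The same argument applies to columns.

*Conclusion.* Let $(U_j)$ be any one of the three families in (15). Orthogonality, the bounds just proved and (5) give
$$\sum_jEU_j^2\le EF^2,\qquad\sum_jE[U_j^2e^{c|U_j|}]\le Cd.$$
For $|\gamma|\le1/L$, split according to whether $|U_j|\le L$. With (14), this gives
$$\sum_j\log Ee^{\gamma U_j}\le\gamma^2\sum_jE[U_j^2e^{|\gamma U_j|}]\le C\gamma^2(EF^2+de^{-cL})\le C\gamma^2(Lw+t).$$
By (7), $|E_Q\sum_jU_j|\le Ct/\gamma+C\gamma(Lw+t)$ for $0<\gamma\le1/L$. Choose $\gamma=\min\{1/L,\sqrt{t/(Lw+t)}\}$. ∎

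By Lemma 7 and (6) applied to $\pm W$, we have $|\sqrt W-\sqrt w|\le C\sqrt u$ with probability at least $1-2e^{-t}$. Together with Lemmas 8 and 10, this proves Theorem 4 with failure probability $8e^{-t}$. Replacing $t$ by $t+\log8$ changes only the constants. ∎

## 5. The oracle inequalities

### Proof of Theorem 1

The passage from pairwise bounds to an exact inequality follows the Q-aggregation argument of [9]. Let $b_{mk}$ and $\hat b_{mk}$ be $W/n$ and $\hat W/n$ for the pair $(m,k)$.

Apply Theorem 4 to every pair, with $t=t_m+t_k$. The ordering assumption gives $\Phi(t_m+t_k,d_m+d_k)\le2n(r_m+r_k)$. So, with probability at least $1-(\sum e^{-t_m})^2$, for all $m,k$,
$$R_m-R_k\le\mathrm{CV}_m-\mathrm{CV}_k+\tfrac14\hat b_{mk}+C(r_m+r_k),\qquad b_{mk}\ge\tfrac34\hat b_{mk}-C(r_m+r_k). \tag{16}$$

Criterion (2) equals
$$\sum_m\theta_m(\mathrm{CV}_m+p_m)-\frac14\sum_{m,m'}\theta_m\theta_{m'}\hat b_{mm'}.$$
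Fix $k$, write $\theta=\hat\theta$, and set
$$\hat v=\frac12\sum_{m,m'}\theta_m\theta_{m'}\hat b_{mm'},\qquad\hat b=\sum_m\theta_m\hat b_{mk}.$$
A variance is at most the mean squared distance to any point, so $\hat v\le\hat b$. First-order optimality in the direction of the vertex $k$ gives
$$\sum_m\theta_m(\mathrm{CV}_m-\mathrm{CV}_k)\le p_k-\sum_m\theta_mp_m+\hat v-\tfrac12\hat b.$$
With (16), this yields
$$\begin{aligned}\|\tilde f-f\|^2-R_k&=\sum_m\theta_m(R_m-R_k)-\frac12\sum_{m,m'}\theta_m\theta_{m'}b_{mm'}\\&\le p_k+\kappa r_k+\sum_m\theta_m(\kappa r_m-p_m)+\tfrac14(\hat v-\hat b).\end{aligned}$$
This proves (b).

For (a), take $t_m=\log(eN/\delta)$ and $D_m=\max_kd_k$. The first inequality is a case of (b), and integrating its tail gives the bound in expectation. On the same event, Theorem 4 and $\mathrm{CV}_{\hat m}\le\mathrm{CV}_k$ give
$$R_{\hat m}-R_k\le C\sqrt r\big(\sqrt{R_{\hat m}}+\sqrt{R_k}\big)+Cr,$$
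which implies the second inequality. ∎

### Proof of Theorem 3(a) and (b)

Let $X$ be the configuration outside $i$. Let $Y$ be the indicator vector of the letter at $i$, divided by $\sqrt2$. Take for $\mathcal Y$ the corresponding simplex and for $y_0$ its center. Each $V$ defines a partition with $|A|^{|V|}$ cells, whose regressogram is $\hat P_{i|V}/\sqrt2$. The loss $\mathcal L$ is $2/|A|$ times the regression loss. Thus (a) follows from Theorem 1(a).

For (b), take $D_V=|A|^{|V|}\wedge n$ and $p_V=\kappa r_V$. Both $t_V$ and $D_V$ increase with $|V|$. Since $\binom Mv\le(eM/v)^v$,
$$\sum_Ve^{-t_V}\le\frac\delta e\sum_{v\ge0}e^{-v}=\frac\delta{e-1}.$$
Theorem 1(b) gives the first inequality, with failure probability at most $\delta/2$.

For (3), note that $E_\Pi T_I\le2a_IE_\Pi(n_I+1)^{-1}\le2\rho_I$. By tameness, $\log E_\Pi e^{\gamma T_I}\le3\gamma\rho_I$ for a small absolute $\gamma>0$. So (6)–(8) give, for any fixed partition $m$,
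$$\sum_{I\in m}T_I\le3d_m+Ct$$
with probability at least $1-e^{-t}$. Apply this to the deterministic minimizer $V$ in (3), with $t=t_V$; the failure probability is at most $\delta/e$. Conclude with Pythagoras' identity and the elementary bound $C\Phi(t,D)\le D+C't$. ∎

## 6. Lower bounds

Suppose $\mathcal Y$ contains points $e_0,e_1$ with $|e_0-e_1|=1$ and $|y_0-e_0|^2\le1/2$. This holds in the settings of both Theorem 2 and Theorem 3.

Let the design space consist of a point $*$ and $k$ blocks of $T$ pairs of points. Each pair consists of an *anchor* and a *satellite*. For $\sigma\in\{0,1\}^k$, the partition $m_\sigma$ has $\{*\}$ as a cell. It splits each pair of block $b$ into two cells if $\sigma_b=1$, and keeps each such pair as one cell otherwise.

**Proposition 11.** If $256kT^2\le n$, then every estimator satisfies
$$\sup_PE\big[\|\hat g-f\|^2-\min_\sigma R_{m_\sigma}\big]\ge c\,k\log(eT)/n.$$

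*Proof.* Put $a=8+\log T$ and $\varepsilon=ae^{-a}/40$. Each anchor has probability $2a/n$ and label $e_1$. Independently and with equal chances, each satellite is either

* *heavy*, with probability $a/n$ and label $e_1$, or
* *light*, with probability $\varepsilon/n$ and label $e_0$.

The point $*$ has label $e_1$ and the remaining mass. Since $a\le8T$, this mass is at least $1/2$, and $a^2\le n/4$. We average over the types and multiply all losses by $n$.

*Any estimator.* Fix a satellite $x$ and all the other types. Let $\mathbb P^0,\mathbb P^1$ be the sample laws when $x$ is light and heavy, and let $q_0>q_1$ be the corresponding masses of $*$. On the event $\mathcal E$ that $x$ is not sampled, the likelihood ratio $d\mathbb P^0/d\mathbb P^1$ is $\Lambda=(q_0/q_1)^{n_*}$. Moreover,
$$E^0\Lambda=\Big(1+\frac{q_0(q_0-q_1)}{q_1}\Big)^n\le e^{a+2a^2/n}\le2e^a.$$
For $\alpha,\beta>0$ and every $y$,
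$$\alpha|y-e_0|^2+\beta|y-e_1|^2\ge\frac{\alpha\beta}{\alpha+\beta}\ge\alpha\Big(1-\frac\alpha\beta\Big).$$
Taking $\alpha=\varepsilon$ and $\beta=a/\Lambda$, the average loss at $x$ is at least
$$\frac\varepsilon2E^0\Big[1_{\mathcal E}\Big(1-\frac{\varepsilon\Lambda}a\Big)\Big]\ge\frac\varepsilon2\Big(1-\varepsilon-\frac1{20}\Big)\ge0.45\,\varepsilon.$$

*The oracle.* Split a block exactly when all its heavy satellites are sampled. Consider one pair.

* The event that its anchor is not sampled contributes at most $3ae^{-2a}\le0.041\varepsilon$ to the expected loss. In the remaining cases, assume the anchor is sampled.
* If the satellite is heavy, the loss is zero.
* If the satellite is light and the block is split, the loss is at most $\varepsilon/2$.
* If the satellite is light and the block is not split, the loss is at most $\varepsilon+2a\,n_1/(n_0+1)$, where $n_0,n_1$ are the anchor and satellite counts.

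The last case requires some heavy satellite of the block to be unsampled, and each such event has probability at most $e^{-a}$. Conditionally on one such event and on $n_0+n_1$, the count $n_1$ is binomial with odds $\varepsilon/(2a)$. So the conditional mean of $n_1/(n_0+1)$ is at most $\varepsilon/(2a)$. This case therefore contributes at most $2\varepsilon Te^{-a}=2e^{-8}\varepsilon$.

Averaging over the type, the oracle loses at most $0.3\varepsilon$ per pair. At $*$ it loses at most $n2^{-n}\le0.05\,T\varepsilon$. The average excess loss is thus at least $0.1\,kT\varepsilon=ka\,e^{-8}/400$. ∎

**Proof of Theorem 2.** Take $k=\lfloor\log_2N\rfloor$ and $T=\lfloor\sqrt{(D\wedge n)/(256k)}\rfloor\ge1$. The $2^k$ partitions have at most $2kT+1\le D$ cells each, and $\log(eT)\ge c\log(e+(D\wedge n)/k)$. ∎

**Proof of Theorem 3(c).** Since $N\le e^\tau$, the upper bound follows from the expectation bound in Theorem 1(a).

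For the lower bound, put
$$\ell=\lfloor\log_2(M/s)\rfloor,\qquad k=\lfloor s/2\rfloor\ell,\qquad D=|A|^{\lceil s/2\rceil}.$$
Then $c\tau\le k\le\tau$ and $D\wedge n\ge256k$. Choose $T$ as in the proof of Theorem 2.

We encode the construction as a random field. The letter at $i$ is the label. We use $\lceil s/2\rceil$ sites to record which pair contains $X$, or that $X=*$; this is possible because $kT+1\le D$. Divide the blocks into $\lfloor s/2\rfloor$ groups of $\ell$ blocks. For each subset of each group, one further site indicates whether $X$ is a satellite in a block of that subset. This uses at most $s+M/2\le M$ sites. All other sites are constant.

Every $m_\sigma$ is generated by $s$ sites: those recording the pair, and one from each group. So the oracle over $|V|\le s$ is at least as good as the oracle of Proposition 11. Finally, the hypotheses give
$$\frac{D\wedge n}k\ge\Big(\frac{|A|^s\wedge n}\tau\Big)^{1/4},$$
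and Proposition 11 yields the claimed bound. ∎
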